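\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathbf{C_u}}
\newcommand{\CuR}{\mathbf{C_{u,\R}}}

\title{Quantum unitary groups of real and complex $C^*$-algebras\\ via conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Bhowmick, D'Andrea, Das and D\k{a}browski showed that every finite-dimensional
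$C^*$-algebra, complex or real, has a universal quantum family of unitaries, and
that this family is an explicitly computable compact quantum group. We give a short,
self-contained proof that covers both cases at once. A single trace identity shows that
the complex families are the unitaries $U$ whose twisted conjugate $U^c$ is unitary,
while the real families are those with $U^c=U$. As a complement, we give a uniform proof
of their result that the real algebras $M_n(\R)$, $M_n(\C)$ and $M_n(\HH)$ have
classical quantum automorphism groups.
\end{abstract}

\section{Introduction}

The internal space of a gauge theory is described, in noncommutative geometry, by a
finite-dimensional $C^*$-algebra $\A$, and gauge transformations come from the unitary
elements of $\A$ (see e.g.~\cite{CM08}). The algebra of the Standard Model,
$\C\oplus\HH\oplus M_3(\C)$, is only a real $C^*$-algebra. A quantum version of the
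gauge group therefore requires a quantum version of the unitary group over both fields.

This was supplied by Bhowmick, D'Andrea, Das and D\k{a}browski in \cite{BDDD}. For
complex $\A$ they consider unitaries $U\in\A\ot Q$ subject to two state-invariance
conditions, and for real $\A$ unitaries in $\A_\C\ot Q$ subject to a reality condition.
Their main result \cite[Theorems 3.5 and 3.16]{BDDD} is that both categories have a
universal object, which is a compact quantum group. In the complex case it is a free
product of the quantum groups $A_u(n,R)$ of Van Daele and Wang \cite{DW96}, and in the
real case it is an explicit quotient of such a free product.

The only proof we know of is the original one, which goes in stages. A full matrix
algebra is treated in a model of its GNS space, and the blocks are then assembled. A
second trace computation places the real category inside the complex one. Finally, the
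coproduct of the real relations is computed, to show that they generate a Woronowicz
ideal. The quantum group structure comes from three earlier results: that $A_u(n,R)$,
free products, and quotients by Woronowicz ideals are compact quantum groups
\cite{DW96,Wan95}.

Here these stages are replaced by one observation. For a suitable conjugation
$U\mapsto U^c$, the conditions imposed on the unitary $U$ in the two categories are exactly
\begin{equation}\label{eq:two}
U^c\text{ is unitary}\quad\text{(complex case)},\qquad\qquad
U^c=U\quad\text{(real case)}.
\end{equation}
The second condition visibly implies the first, and both pass from $U$ to
$U_{(12)}U_{(13)}$. One construction thus produces both quantum groups, for all algebras
at once. The free product decomposition is read off from \eqref{eq:two}, the Woronowicz
ideal needs no computation, and none of the three earlier results is assumed.

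The ingredients have well-known precedents. Presentations of the form \eqref{eq:two}, for
a full matrix algebra, are Banica's \cite{Ban96,Ban97}, and the connection between
$A_u(n,R)$ and invariant states is due to Wang \cite{Wan99}. Our Lemma \ref{lem:key} is a
common extension of the computations in \cite[Prop.~3.4 and Lemma 3.9]{BDDD}. Its point is
that it is an equivalence valid for an \emph{arbitrary} real structure, which can then be
chosen to suit each case. We obtain coproducts from universality in the manner of
So\l tan \cite[Secs.~4--5]{Sol09}. For the cancellation law we reproduce the short argument
of Maes and Van Daele \cite[Prop.~3.6]{MD98} (cf.~also \cite{Wor91}).

Sec.~\ref{sec:2} fixes the terminology and introduces the conjugation. The main theorem
is proved in Sec.~\ref{sec:3}, where we also make the real case explicit.
Sec.~\ref{sec:4}, on which the main theorem does not depend, deals with quantum
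automorphisms of real algebras.

Algebras and homomorphisms are unital, and $\ot$ is the minimal tensor product. We use the
leg numbering notation and abbreviate $b\ot 1$ to $b$ when $b$ is a scalar matrix.
``Universal'' means initial. Results of \cite{BDDD} are numbered as in the arXiv version.

\section{Compact quantum groups and conjugate matrices}\label{sec:2}

\subsection{Background on compact quantum groups}

A \emph{compact quantum group} (CQG) is a $C^*$-algebra $Q$ with a coassociative
$*$-homomorphism $\Delta:Q\to Q\ot Q$ such that $\Delta(Q)(1\ot Q)$ and
$(Q\ot 1)\Delta(Q)$ both have dense span in $Q\ot Q$. A unitary matrix $U$ over $Q$ is a
\emph{corepresentation} if $(\id\ot\Delta)(U)=U_{(12)}U_{(13)}$, and it is \emph{faithful}
if its entries generate $Q$. A closed ideal $I$, with quotient map $p$, is a
\emph{Woronowicz $C^*$-ideal} if $(p\ot p)\Delta(I)=0$.

For a matrix $u=(u_{ij})$ put $\bar u=(u_{ij}^*)$, so that $\bar u^{\,*}=u^t$.

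\begin{df}[\cite{DW96,Ban96,Ban97}]\label{df:Au}
Let $K\in GL_n(\C)$ and $S=K^*K$. The $C^*$-algebra $A_u(n,S)$ is universally generated by
the entries of an $n\times n$ unitary $u$ such that $K\bar uK^{-1}$ is unitary, that is,
$u^tS\bar u=S$ and $\bar uS^{-1}u^t=S^{-1}$. Requiring $K\bar uK^{-1}=u$ instead defines
$A_o(n,K)$.
\end{df}

A free product of such algebras is presented by the disjoint union of their presentations.
In all cases the standard coproduct is $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$ on each
generating matrix.

\subsection{Real structures and conjugation}\label{sec:conj}

Let $\B=\bigoplus_kM_{n_k}(\C)$, and let $\tr$ be the sum of the usual traces of the blocks.
We view elements of $\B\ot Q$ as block diagonal matrices over $Q$. A \emph{real structure}
on $\B$ is an antilinear $*$-automorphism $\sigma$ with $\sigma^2=\id$. One example is
entrywise conjugation. Another is the canonical map $a\ot_\R z\mapsto a\ot_\R\bar z$, when
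$\B=\A_\C=\A\ot_\R\C$ for a real $C^*$-algebra $\A$.

The map $\tau(b):=\sigma(b^*)$ is a linear $*$-anti-automorphism with $\tau^2=\id$. It
satisfies $\tr\circ\tau=\tr$, because it permutes the minimal projections, which span $\B$
and have trace $1$.

Fix $\sigma$ and an invertible $F\in\B$. For $X=\sum_ix_i\ot q_i\in\B\ot Q$ set
$$
X^\sigma:=(\sigma\ot *)(X)=\sum\nolimits_i\sigma(x_i)\ot q_i^*\;,\qquad
X^c:=FX^\sigma F^{-1}\;.
$$
These operations commute with $*$-homomorphisms applied to $Q$, and
$(X^*)^\sigma=(X^\sigma)^*$. Taking the $x_i$ to be a basis of $\B$, we see that the entries
of $X^c$ have the same span as the adjoints of the entries of $X$. Moreover,
\begin{equation}\label{eq:mult}
(X_{(12)}X_{(13)})^c=X^c_{(12)}X^c_{(13)}\;,
\end{equation}
since both sides equal $\sum_{i,j}F\sigma(x_ix_j)F^{-1}\ot q_i^*\ot q_j^*$.

\section{The quantum unitary group}\label{sec:3}

\subsection{Quantum families of unitaries}

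A \emph{family} over $\B$ is a pair $(Q,U)$, with $Q$ a $C^*$-algebra and $U\in\B\ot Q$
unitary. A morphism $(Q,U)\to(Q',U')$ is a $*$-homomorphism $\phi:Q\to Q'$ with
$(\id\ot\phi)(U)=U'$. The categories of \cite[Defs.~3.2 and 3.13]{BDDD} are the following
full subcategories.

\begin{df}\label{df:cat}
For $R\in\B$ positive and invertible, $\Cu(\B,R)$ consists of the families such that, for
all $a\in\B$,
$$
\text{\rm(i)}\;\;(\tr\ot\id)(RUaU^*)=\tr(Ra)1\;,\qquad
\text{\rm(ii)}\;\;(\tr\ot\id)(R^{-1}U^*aU)=\tr(R^{-1}a)1\;.
$$
For a finite-dimensional real $C^*$-algebra $\A$ and an invertible $F\in\A_\C$, the category
$\CuR(\A,F)$ consists of the families over $\A_\C$ such that $U^\sigma=F^{-1}UF$, that is
$U^c=U$, where $\sigma$ is the canonical real structure.
\end{df}

In \cite{BDDD} the algebra is represented on the GNS space $L^2(\B,\varphi_R)$ of
$\varphi_R=\tr(R\,\cdot\,)$. This representation is faithful, so omitting it changes neither
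the categories nor the property of $U$ being a faithful unitary corepresentation.

\begin{lemma}\label{lem:key}
Let $\sigma$ be any real structure on $\B$, and let $F\in\B$ satisfy $F^*F=\sigma(R)$. A
family $(Q,U)$ belongs to $\Cu(\B,R)$ if and only if $U^c$ is unitary.
\end{lemma}

\begin{proof}
Since $\tr$ is a $\tau$-invariant trace, for $S,a,x,y\in\B$ we have
$\tr(Sxay^*)=\tr\big(\tau(a)\sigma(x)^*\tau(S)\sigma(y)\big)$. Expanding
$X=\sum_ix_i\ot q_i$ gives
$$
(\tr\ot\id)(SXaX^*)-\tr(Sa)1=
(\tr\ot\id)\Big(\tau(a)\big[(X^\sigma)^*\tau(S)X^\sigma-\tau(S)\big]\Big)\;.
$$
The trace pairing is nondegenerate, so this vanishes for all $a$ exactly when the square
bracket is zero. Take $(X,S)=(U,R)$ and $(X,S)=(U^*,R^{-1})$. As $\tau(R)=F^*F$, we get
\begin{align*}
\text{(i)}&\iff (U^\sigma)^*F^*F\,U^\sigma=F^*F &&\iff (U^c)^*U^c=1\;,\\
\text{(ii)}&\iff U^\sigma(F^*F)^{-1}(U^\sigma)^*=(F^*F)^{-1} &&\iff U^c(U^c)^*=1\;.\qedhere
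\end{align*}
\end{proof}

\subsection{Existence of the universal objects}

The next lemma is the standard construction of a CQG from generators and relations
(cf.~\cite{MD98,Sol09}). We include its proof to keep the argument self-contained.

\begin{lemma}\label{lem:univ}
Fix $\sigma$ and $F$. Let $\mathbf C$ be a full subcategory of families over $\B$, containing
$(\C,1)$ and defined by $*$-polynomial relations in the entries of $U$. Suppose that for
every $(Q,U)\in\mathbf C$ the conjugate $U^c$ is unitary and
$(Q\ot Q,U_{(12)}U_{(13)})\in\mathbf C$. Then $\mathbf C$ has a universal object $(Q,U)$, in
which $Q$ is a CQG and $U$ is a faithful corepresentation. If $(Q',U')\in\mathbf C$ is any CQG
with a corepresentation, the morphism $\phi:Q\to Q'$ satisfies
$(\phi\ot\phi)\Delta=\Delta'\phi$.
\end{lemma}

\begin{proof}
The entries of a unitary have norm at most $1$. Hence the universal $C^*$-algebra $Q$ on the
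entries of $U$, subject to the given relations, exists, and $(Q,U)$ is the universal object.
Let $\Delta$ be its morphism to $(Q\ot Q,U_{(12)}U_{(13)})$. Coassociativity and the identity
$(\phi\ot\phi)\Delta=\Delta'\phi$ hold on the entries of $U$, hence on $Q$.

It remains to check density. Let $L$ be the closed span of $\Delta(Q)(1\ot Q)$, and let
$D=\{y\in Q:y\ot1\in L\}$. For $y\in D$ we have
$$
\Delta(a)(1\ot b)(y\ot 1)=\Delta(a)(y\ot 1)(1\ot b)\in L\;,
$$
so $L(y\ot1)\subset L$ and $D$ is a closed subalgebra. By \eqref{eq:mult}, both unitaries $V=U$
and $V=U^c$ satisfy $V_{(12)}=(\id\ot\Delta)(V)\,V_{(13)}^*$. Thus $D$ contains the entries of
$U$ and their adjoints. It follows that $D=Q$ and $L=Q\ot Q$. The other density condition
follows symmetrically from $V_{(13)}=V_{(12)}^*\,(\id\ot\Delta)(V)$.
\end{proof}

\begin{thm}[{\cite[Theorems 3.5 and 3.16]{BDDD}}]\label{thm:main}
The categories $\Cu(\B,R)$ and $\CuR(\A,F)$ have universal objects $Q_u(\B,R)$ and
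$Q_{u,\R}(\A,F)$. Both are CQGs, and in both the universal unitary is a faithful
corepresentation. Furthermore:
\begin{enumerate}
\item If $\B=\bigoplus_{k=1}^mM_{n_k}(\C)$ and $R=\oplus_kR_k$, then, as CQGs,
$$
Q_u(\B,R)=*_{k=1}^mA_u(n_k,R_k^t)\;,\qquad U=\oplus_ku_k\;,
$$
where $u_k$ is the generating matrix of the $k$-th factor.
\item If $R=\sigma(F^*F)$, the closed ideal $I_F$ of $Q_u(\A_\C,R)$ generated by the entries
of $U^\sigma-F^{-1}UF$ is a Woronowicz $C^*$-ideal, and
$Q_{u,\R}(\A,F)=Q_u(\A_\C,R)/I_F$ as CQGs.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:key}, the two categories are defined by the two conditions in
\eqref{eq:two}. Each condition makes $U^c$ unitary, and each passes to $U_{(12)}U_{(13)}$ by
\eqref{eq:mult}. Lemma \ref{lem:univ} therefore gives the first two assertions.

For 1, choose $\sigma$ to be entrywise conjugation and $F=\oplus_kF_k$ with
$F_k=(R_k^t)^{1/2}$. Writing $U=\oplus_ku_k$, we have $U^c=\oplus_kF_k\bar u_kF_k^{-1}$. So
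``$U$ and $U^c$ are unitary'' is precisely the presentation of $*_kA_u(n_k,R_k^t)$, and
$\Delta$ is its standard coproduct.

For 2, choose the canonical $\sigma$ and the given $F$. The presentation of $Q_{u,\R}(\A,F)$
is that of $Q_u(\A_\C,R)$ with the relation $U^c=U$ added, so it is the quotient by $I_F$.
The quotient map $p$ satisfies $(p\ot p)\Delta=\Delta p$ by Lemma \ref{lem:univ}, and the
right-hand side vanishes on $I_F$.
\end{proof}

\subsection{Examples}\label{sec:ex}

Every finite-dimensional real $C^*$-algebra is a direct sum of algebras $M_n(\R)$, $M_n(\HH)$
and $M_n(\C)$ \cite{Goo82}. Their complexifications are $M_n(\C)$, $M_{2n}(\C)$ and
$M_n(\C)\oplus M_n(\C)$, with respective real structures
\begin{equation}\label{eq:sigma}
\sigma(b)=\bar b\;,\qquad \sigma(b)=\Omega\,\bar b\,\Omega^{-1}\;,\qquad
\sigma(a\oplus b)=\bar b\oplus\bar a\;,
\end{equation}
where $\Omega=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)\ot 1_n$. Writing out
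$U^c=U$ thus determines all the real quantum unitary groups
(cf.~\cite[Props.~3.17 and 3.18]{BDDD}).

\begin{cor}
One has $Q_{u,\R}(\oplus_k\A_k,\oplus_kF_k)=*_kQ_{u,\R}(\A_k,F_k)$, and
$$
Q_{u,\R}(M_n(\R),F)=A_o(n,F)\;,\qquad Q_{u,\R}(M_n(\HH),F)=A_o(2n,F\Omega)\;.
$$
For $\A=M_n(\C)$, write $F=K\oplus H\bar K^{-1}$ with $H,K\in GL_n(\C)$. Then
$Q_{u,\R}(M_n(\C),F)$ is the quotient of $A_u(n,K^*K)$ by the relation $uH=Hu$.
\end{cor}

\begin{proof}
The conjugation acts separately on each $(\A_k)_\C$, which gives the free product. For
$M_n(\R)$ and $M_n(\HH)$ we have $U^c=F\bar UF^{-1}$ and $U^c=(F\Omega)\bar U(F\Omega)^{-1}$,
respectively. For $M_n(\C)$ and $U=v\oplus u$,
$$
U^c=K\bar uK^{-1}\oplus H\bar K^{-1}\,\bar v\,\bar KH^{-1}\;.
$$
Hence $U^c=U$ means $v=K\bar uK^{-1}$ and $u=HuH^{-1}$. Unitarity of $u$ and $v$ is then the
presentation of $A_u(n,K^*K)$.
\end{proof}

\section{Quantum automorphisms in the real case}\label{sec:4}

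Let $\A$ be a finite-dimensional real $C^*$-algebra and $\B=\A_\C$. A \emph{coaction} of a CQG
$Q$ on $\B$ is a $*$-homomorphism $\alpha:\B\to\B\ot Q$ such that
$(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ and $\alpha(\B)(1\ot Q)$ has dense span in
$\B\ot Q$. Following \cite[Def.~5.2]{BDDD}, consider the $\tr$-preserving coactions with
$(\sigma\ot*)\alpha=\alpha\sigma$, or equivalently
\begin{equation}\label{eq:tau}
(\tau\ot\id)\alpha=\alpha\tau\;.
\end{equation}
Morphisms are the CQG homomorphisms that intertwine the coactions. We recover
\cite[Props.~5.4, 5.7, 5.8 and 5.10]{BDDD}, using Banica's description \cite[Sec.~1]{Ban99} of
coactions by matrices and intertwiners.

\begin{prop}
This category has a universal object $A_{aut,\R}(\A)$.
\end{prop}

\begin{proof}
Choose a basis $f_1,\dots,f_d$ of self-adjoint elements of $\B$, orthonormal for $\tr(a^*b)$.
Encode a linear map $\alpha$ by the matrix $u\in M_d(\C)\ot Q$ with
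$\alpha(f_j)=\sum_if_i\ot u_{ij}$. The span of $\alpha(\B)(1\ot Q)$ is then the range of $u$ on
$\B\ot Q=Q^d$.

Let $\mathbf C$ consist of the families $(Q,u)$ for which $\alpha$ is a $\tr$-preserving
$*$-homomorphism satisfying \eqref{eq:tau}. For these $\bar u=u$, and $u_{(12)}u_{(13)}$ encodes
$(\alpha\ot\id)\alpha$. So Lemma \ref{lem:univ} applies with $u^c=\bar u$, and yields a CQG with
a coaction. For any coaction in our category,
$(u^*u)_{ij}=(\tr\ot\id)\alpha(f_if_j)=\delta_{ij}$ and $u$ has dense range. Hence $u$ is unitary
and defines an object of $\mathbf C$. The last assertion of Lemma \ref{lem:univ} now gives
universality.
\end{proof}

The next proof puts the index contraction of \cite[Lemma 5.6]{BDDD} in invariant form, which
lets it cover the three division algebras together.

\begin{prop}
For $\A=M_n(\R)$, $M_n(\HH)$ and $M_n(\C)$, one has $A_{aut,\R}(\A)=C(G)$, where $G$ is the
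classical $*$-automorphism group: $PO(n)$, $PSp(n)$ and $PU(n)\rtimes\Z_2$, respectively.
\end{prop}

\begin{proof}
Call a linear map $T:\B^{\ot k}\to\B^{\ot l}$ an intertwiner if $Tu^{\ot k}=u^{\ot l}T$, where
$u^{\ot k}=u_{(1,k+1)}\cdots u_{(k,k+1)}$. Intertwiners are closed under sums, compositions,
tensor products and, since $u$ is unitary, adjoints. They include $\tau$ and the multiplication
$\mu$, hence also $\mu^{op}=\tau\mu(\tau\ot\tau):a\ot b\mapsto ba$.

The element $\Sigma=\sum_if_i\ot f_i^*$ does not depend on the orthonormal basis. It is therefore
fixed by $\tau\ot\tau$, and it equals $\sum e_{ij}\ot e_{ji}$, summed over the matrix units of all
blocks. From $\mu^*(e_{kl})=\sum_je_{kj}\ot e_{jl}$ we get $\mu^*(a)=(a\ot1)\Sigma$. This gives two
intertwiners on $\B\ot\B$:
$$
\rho=(\id\ot\mu^{op})(\mu^*\ot\id):x\mapsto x\Sigma\;,\qquad
\lambda=(\tau\ot\tau)\rho(\tau\ot\tau):x\mapsto\Sigma x\;.
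$$
Their product $P=\lambda\rho$ sends $a\ot b$ to $b\ot a$ when $a,b$ lie in the same block, and to
$0$ when they lie in different blocks. By \eqref{eq:sigma}, $\B$ has either one block or two blocks
exchanged by $\tau$. The flip of $\B\ot\B$ is accordingly $P$ or $P+(\tau\ot\id)P(\id\ot\tau)$.

So the flip is an intertwiner, which says that the self-adjoint generators $u_{ij}$ commute. By the
universal property in $\mathbf C$, the characters of $A_{aut,\R}(\A)$ are the $*$-automorphisms of
$\B$ commuting with $\sigma$, that is, the elements of $G$. The coproduct is dual to composition, so
$A_{aut,\R}(\A)=C(G)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ban96} T.~Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre
$O(n)$}, C.~R.~Acad.~Sci.~Paris S\'er.~I Math.~322 (1996), 241--244.

\bibitem{Ban97} T.~Banica, \emph{Le groupe quantique compact libre $U(n)$},
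Commun.~Math.~Phys.~190 (1997), 143--172.

\bibitem{Ban99} T.~Banica, \emph{Symmetries of a generic coaction}, Math.~Ann.~314 (1999), 763--780.

\bibitem{BDDD} J.~Bhowmick, F.~D'Andrea, B.~Das and L.~D\k{a}browski, \emph{Quantum gauge symmetries
in noncommutative geometry}, J.~Noncommut.~Geom.~8 (2014), 433--471; arXiv:1112.3622.

\bibitem{CM08} A.~Connes and M.~Marcolli, \emph{Noncommutative Geometry, Quantum Fields and Motives},
AMS Colloquium Publications 55, 2008.

\bibitem{Goo82} K.R.~Goodearl, \emph{Notes on Real and Complex $C^*$-Algebras}, Shiva, 1982.

\bibitem{MD98} A.~Maes and A.~Van Daele, \emph{Notes on compact quantum groups},
Nieuw Arch.~Wisk.~(4) 16 (1998), 73--112; arXiv:math/9803122.

\bibitem{Sol09} P.M.~So\l tan, \emph{Quantum families of maps and quantum semigroups on finite quantum
spaces}, J.~Geom.~Phys.~59 (2009), 354--368; arXiv:math/0610922.

\bibitem{DW96} A.~Van Daele and S.~Wang, \emph{Universal quantum groups},
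Internat.~J.~Math.~7 (1996), 255--263.

\bibitem{Wan95} S.~Wang, \emph{Free products of compact quantum groups},
Commun.~Math.~Phys.~167 (1995), 671--692.

\bibitem{Wan99} S.~Wang, \emph{Ergodic actions of universal quantum groups on operator algebras},
Commun.~Math.~Phys.~203 (1999), 481--498.

\bibitem{Wor91} S.L.~Woronowicz, \emph{A remark on compact matrix quantum groups},
Lett.~Math.~Phys.~21 (1991), 35--39.

\end{thebibliography}
\end{document}
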